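\documentclass{siamltex}

\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\E}{{\mathbb{E}\,}}
\newcommand{\Ind}{\mathbb{I}}
\newcommand{\prob}[1]{\mathbb{P}\left\{#1\right\}}

\title{Optimal Probability Inequalities for Functions with Bounded Differences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a function of $n$ independent random variables which changes by at most $1$ when one of its arguments is changed. Write $B_{n,p}$ for a binomial random variable. We show that for $0<x<n$
\begin{equation*}
\prob{f-\E f\geq x}\leq \max\, \prob{B_{n,p}\leq r},
\end{equation*}
where the maximum runs over the at most $n$ pairs $(r,p)$ such that $r\geq0$ is an integer and $\E(B_{n,p}-r)_+=x$. Equality is attained for all $n$ and $x$, so this is the exact form of McDiarmid's inequality with equal constants. We also determine the least possible measure of the Hamming $t$-neighbourhood of a set of given measure in a product of $n$ probability spaces. For unequal constants we obtain a Gaussian bound which is asymptotically exact.
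\end{abstract}

\section{Introduction}

Let $X_1,\dots,X_n$ be independent random variables with values in arbitrary measurable spaces. Let $f$ be a real measurable function on the product of these spaces such that
\begin{equation}\label{bd}
|f(v)-f(v')|\leq c_i \quad\text{if $v$ and $v'$ differ only in the $i$th coordinate.}
\end{equation}
When $c_1=\dots=c_n=1$ we call $f$ \emph{$1$-Lipschitz}, the underlying metric being the Hamming distance. Inside probabilities and expectations $f$ stands for $f(X_1,\dots,X_n)$. We put $\sigma^2=(c_1^2+\dots+c_n^2)/4$ and $y_+=\max\{y,0\}$, and we write $\Phi$ and $\varphi$ for the standard normal distribution function and density.

The bounded differences inequality of McDiarmid \cite{mcdiarmid} states that
\begin{equation}\label{mcd}
\prob{f-\E f\geq x}\leq \exp\left\{-x^2/2\sigma^2\right\},\qquad x>0.
\end{equation}
The constant in the exponent cannot be improved, but the bound is never attained. Bentkus \cite{bentkus} restored the missing factor of order $\sigma/x$ by proving that
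\begin{equation}\label{ben}
\prob{f-\E f\geq x}\leq C\,\Phi(-x/\sigma),
\end{equation}
and Pinelis \cite{pinelis} showed that one can take $C=5.699\ldots$. Rio \cite{rio} sharpened the exponent in \eqref{mcd} for large deviations. All these results rest on martingale arguments.

The problem of finding the exact supremum of the left-hand side of \eqref{mcd}, over all spaces, distributions and functions, is a model problem in the work of Owhadi, Scovel, Sullivan, McKerns and Ortiz \cite{ouq}. They reduced it to an optimization over subsets of $\{0,1\}^n$ and product measures. They solved it for $n\leq3$, and for all $n$ in the extreme tail, which for unit constants means $x\geq n-1$. Dzindzalieta \cite{dz} showed that on a fixed metric probability space the extremal functions are negatives of distance functions. Dzindzalieta, Ju\v{s}kevi\v{c}ius and \v{S}ileikis \cite{djs} found the exact bound for odd $\ell^1$-Lipschitz functions of bounded symmetric variables. As far as we know, the general problem has remained open for every $n\geq4$, even with equal constants. Here we solve it for equal constants and all $n$.

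Let $B_{n,p}$ be the number of successes in $n$ independent trials with success probability $p$. For an integer $0\leq r<n$, the expectation $\E(B_{n,p}-r)_+$ increases strictly from $0$ to $n-r$ as $p$ runs through $[0,1]$. Hence for $0<x<n-r$ there is a unique $\theta=\theta(r,x)$ with
$$\E(B_{n,\theta}-r)_+=x.$$

\begin{theorem}\label{thm1}
If $f$ is $1$-Lipschitz and $0<x<n$, then
\begin{equation}\label{eq1}
\prob{f-\E f\geq x}\leq \max_{0\leq r<n-x}\prob{B_{n,\theta(r,x)}\leq r}.
\end{equation}
\end{theorem}

Equality in \eqref{eq1} holds for $f=-(X_1+\dots+X_n-r)_+$, where $r$ is the maximizing integer and the $X_i$ are Bernoulli variables with parameter $\theta(r,x)$. Thus the worst case is a truncated count of heads in $n$ tosses of one biased coin. For $x\geq n$ the left-hand side is zero.

The term $r=0$ equals $(1-x/n)^n$, but it need not be the largest. For $n=4$ and $x=1$ the three terms are approximately $0.316$, $0.340$ and $0.290$, while \eqref{mcd} gives $0.607$.

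Our second problem concerns deviations from a quantile. Given that $\prob{f\leq y}\geq a$, how small can $\prob{f\leq y+t}$ be? This is the isoperimetric problem for product spaces. The standard answer \cite{marton,mcdiarmid,talagrand} is the estimate
\begin{equation}\label{blow}
\prob{f>y+t}\leq\exp\left\{-2(t-t_0)^2/n\right\},\qquad t\geq t_0=\sqrt{(n/2)\log(1/a)}.
\end{equation}
For $0<a<1$ and an integer $0\leq r<n$, define $\rho=\rho(r,a)$ by $\prob{B_{n,\rho}\leq r}=a$. It is a continuous decreasing function of $a$.

\begin{theorem}\label{thm2}
If $f$ is $1$-Lipschitz and $\prob{f\leq y}\geq a$ with $0<a<1$, then for all $t\geq0$
\begin{equation}\label{eq2}
\prob{f\leq y+t}\geq\min_{0\leq r<n}\prob{B_{n,\rho(r,a)}\leq r+t}.
\end{equation}
\end{theorem}

Equality in \eqref{eq2} holds for $f=B_{n,\rho(r,a)}$ and $y=r$, with the minimizing $r$. Taking for $f$ the distance to a set $A\subseteq\{1,\dots,q\}^n$, we get a lower bound for the size of the $t$-neighbourhood of $A$ in the Hamming graph. It is sharp as $q\to\infty$ for all $n$, $t$ and $a$.

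Harper \cite{harper66} solved the isoperimetric problem for the uniform measure on $\{0,1\}^n$, and Bollob\'as and Leader \cite{bl} treated down-sets under a measure with one common bias. The case $t=1$ of Theorem \ref{thm2} is essentially Harper's solution \cite{harper99} of the continuous limit of the problem for Hamming graphs. Iterating that case does not give \eqref{eq2}, because the extremal sets are not nested.

Theorem \ref{thm2} yields a Gaussian isoperimetric inequality in which the shift $t_0$ of \eqref{blow}, of order $\sqrt n$ for a median, is replaced by $1$.

\begin{corollary}\label{cor}
Under the assumptions of Theorem \ref{thm2}, for every integer $t\geq1$
\begin{equation*}
\prob{f\leq y+t}\geq\Phi\left(\Phi^{-1}(a)+2(t-1)/\sqrt n\right).
\end{equation*}
In particular, if $m$ is a median of $f$, then $\prob{f>m+t}\leq\Phi(-2(t-1)/\sqrt n)$.
\end{corollary}

Both theorems will be derived from the following comparison.

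\begin{theorem}\label{thm3}
Let $f$ be $1$-Lipschitz and suppose that $a=\prob{f\leq0}\in(0,1)$. For every non-decreasing $h:[0,\infty)\to\R$ we have
\begin{equation*}
\E h(f_+)\leq\max_{0\leq r<n}\E h\left((B_{n,\rho(r,a)}-r)_+\right).
\end{equation*}
\end{theorem}

The plan of the proof resembles that of \cite{djs}, where one first passes to two-valued variables and then inducts on $n$. In the solution of the Littlewood-Offord problem given there, the induction hypothesis covers intervals of all lengths, and in the induction step two equal intervals are exchanged for a longer and a shorter one. We treat the two sections of the event $\{f\leq y\}$ in a loosely analogous way, moving them as far apart as the Lipschitz condition permits (\S\ref{sec2}).

Since the extremal sets are not nested, Theorem \ref{thm2} is not a suitable induction hypothesis. We get round this by freezing the laws of $n-1$ variables and letting a uniform variable stand in for the remaining one. At the end the uniform variable is rounded to a Bernoulli variable, and the $n$ success probabilities are made equal (\S\ref{sec3}).

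For unequal $c_i$ we do not find the exact supremum. However, the same induction gives a bound which is exact in the limit $\max_i c_i/\sigma\to0$ (\S\ref{sec4}).

\section{Induction on the number of variables}\label{sec2}

We begin by reducing everything to monotone functions of Bernoulli variables. Reductions to two-point distributions appear in \cite{djs,ouq}. We need a version which also delivers monotonicity.

\begin{lemma}\label{reduction}
Let $f$ satisfy \eqref{bd}, and let $g_1,g_2:\R\to\R$ be Borel functions which are bounded on bounded sets. There exist independent Bernoulli variables $\xi_1,\dots,\xi_n$ with parameters in $(0,1)$ and a function $\tilde f:\{0,1\}^n\to\R$, non-decreasing in each coordinate and satisfying \eqref{bd} with the same constants, such that
$$\E g_1(\tilde f(\xi_1,\dots,\xi_n))=\E g_1(f),\qquad \E g_2(\tilde f(\xi_1,\dots,\xi_n))\geq\E g_2(f).$$
\end{lemma}

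{\em Proof}. Note that $f$ is bounded, by \eqref{bd}. We replace the variables one at a time. Suppose that it is the turn of $X_i$. Write $v$ for the other arguments of $f$ and $V$ for the corresponding random vector. Consider the quantile function
$$f^*(s,v)=\inf\left\{y:\prob{f(X_i,v)\leq y}\geq s\right\},\qquad 0<s<1.$$
It is jointly measurable, since $f^*(s,v)\leq y$ if and only if $\prob{f(X_i,v)\leq y}\geq s$. It is non-decreasing in $s$, and its oscillation in $s$ is at most $c_i$. If $f(\cdot,v)\leq f(\cdot,v')+b$, then $f^*(\cdot,v)\leq f^*(\cdot,v')+b$. Therefore $f^*$ inherits the other bounds in \eqref{bd}, as well as monotonicity in the coordinates already treated.

Let $U$ be uniform on $(0,1)$ and independent of $V$. Then $f^*(U,V)$ has the same law as $f$. Put
$$\gamma(s)=\left(\E g_1(f^*(s,V)),\ \E g_2(f^*(s,V))\right)\in\R^2.$$
The mean of a bounded random vector in the plane lies in the convex hull of its range. By Carath\'eodory's theorem, the point $\E\gamma(U)=(\E g_1(f),\E g_2(f))$ thus belongs to a triangle, possibly degenerate, whose vertices are values of $\gamma$. Increase the second coordinate of this point as far as the triangle allows. We arrive at a point
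$$(1-p)\gamma(s_0)+p\gamma(s_1),\qquad s_0\leq s_1,\quad 0<p<1,$$
where for a vertex we take $s_0=s_1$ and $p=1/2$. Now replace $X_i$ by a Bernoulli variable with parameter $p$, and $f$ by the function $(j,v)\mapsto f^*(s_j,v)$, $j\in\{0,1\}$. This keeps $\E g_1(f)$ and does not decrease $\E g_2(f)$. \qquad\endproof

We shall use a standard property of a sum of independent Bernoulli variables. The generating polynomial of its point probabilities $\pi_k$ has only real zeros, so by Newton's inequalities the sequence $(\pi_k)$ is log-concave, that is,
\begin{equation}\label{lc}
\pi_{r-1}\pi_k\leq\pi_r\pi_{k-1}\qquad\text{for all integers } r\leq k.
\end{equation}

Fix independent Bernoulli variables $\xi_1,\xi_2,\dots$ with parameters $p_1,p_2,\ldots\in(0,1)$, and an independent variable $U$ uniform on $(0,1)$. Define
$$G_n(u)=\prob{U+\xi_2+\dots+\xi_n\leq u}.$$
The function $G_n$ is continuous and increases strictly from $0$ to $1$ on $[0,n]$. Its values play the role of the fractional Hamming balls of Bollob\'as and Leader \cite{bl}. Here the parameters may differ, and $U$ takes the place of $\xi_1$ instead of being added to it. The latter point is what makes the final bounds exact.

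\begin{lemma}\label{step}
Let $f:\{0,1\}^n\to\R$ be $1$-Lipschitz and non-decreasing in each coordinate. For $y\in\R$ and $u>0$,
$$\prob{f(\xi_1,\dots,\xi_n)\leq y}\geq G_n(u)\quad\Longrightarrow\quad\prob{f(\xi_1,\dots,\xi_n)\leq y+1}\geq G_n(u+1).$$
\end{lemma}

{\em Proof}. Let $n=1$. As $G_1(u)>0$, we have $f\leq y$ at some point, and hence $f\leq y+1$ everywhere.

Let $n\geq2$, and assume the lemma for $n-1$. Write $G=G_{n-1}$, $p=p_n$ and $q=1-p$, so that
$$G_n(u)=qG(u)+pG(u-1).$$
Define $\psi:[0,1]\to[0,1]$ by $\psi(G(v))=G(v+1)$ for $0\leq v\leq n-1$. On the interval $(k,k+1)$ the function $G$ has slope $\pi_k=\prob{\xi_2+\dots+\xi_{n-1}=k}$. Hence $\psi$ is continuous and piecewise linear, with successive slopes $\pi_{k+1}/\pi_k$, $k=0,\dots,n-2$. By \eqref{lc}, $\psi$ is concave and non-decreasing. Moreover,
\begin{equation}\label{psi}
\psi(G(v))\geq G(v+1)\qquad\text{for all } v\in\R,
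\end{equation}
since both sides equal $1$ for $v>n-1$, while for $v<0$ the left-hand side is $G(1)$.

For $j\in\{0,1\}$ put
$$a_j=\prob{f(\xi_1,\dots,\xi_{n-1},j)\leq y},\qquad b_j=\prob{f(\xi_1,\dots,\xi_{n-1},j)\leq y+1}.$$
Monotonicity, the Lipschitz condition and the induction hypothesis give, respectively,
\begin{equation}\label{three}
a_1\leq a_0,\qquad b_1\geq a_0,\qquad b_j\geq\psi(a_j)\ \text{ if } a_j>0.
\end{equation}
Set $\alpha=G(u-1)$ and $\beta=G(u)>0$. We are given that
\begin{equation}\label{given}
qa_0+pa_1\geq q\beta+p\alpha,
\end{equation}
and we must show that $qb_0+pb_1\geq qG(u+1)+pG(u)$. There are two cases: (i) $a_0\geq\beta$; (ii) $a_0<\beta$.

Case (i). By \eqref{three} and \eqref{psi} we have $b_0\geq\psi(\beta)\geq G(u+1)$ and $b_1\geq\beta=G(u)$, as required.

Case (ii). Now \eqref{given} forces $a_1>\alpha$, so that $0\leq\alpha<a_1\leq a_0<\beta$. Let $L$ be the affine function which agrees with $\psi$ at $\alpha$ and $\beta$. It is non-decreasing, and $\psi\geq L$ on $[\alpha,\beta]$. Using \eqref{three}, \eqref{given} and \eqref{psi} in turn, we get
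\begin{align*}
qb_0+pb_1&\geq qL(a_0)+pL(a_1)=L(qa_0+pa_1)\\
&\geq L(q\beta+p\alpha)=q\psi(\beta)+p\psi(\alpha)\\
&\geq qG(u+1)+pG(u).\qquad\endproof
\end{align*}

Case (ii) resembles the exchange described in the introduction. Two sections of comparable measures $a_0$ and $a_1$ are traded for a larger and a smaller one, of measures $\beta$ and $\alpha$.

\section{Proofs based on comparison with the binomial law}\label{sec3}

It remains to make the success probabilities equal. We do this two at a time, a device which goes back to Hoeffding \cite{hoeffding}. The quantity kept fixed is a value of the distribution function, rather than the mean.

\begin{lemma}\label{equal}
Let $N$ be a sum of $n$ independent Bernoulli variables, let $0\leq r<n$ be an integer, and suppose that $a=\prob{N\leq r}\in(0,1)$. Then
$$\prob{N>k}\leq\prob{B_{n,\rho(r,a)}>k}\qquad\text{for all integers } k\geq r.$$
\end{lemma}

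{\em Proof}. The claim is an equality for $k=r$ and is trivial for $k\geq n$, so let $r\leq n-2$. By continuity we may assume that all parameters of $N$ lie in a closed interval $J\subset(0,1)$.

Consider the vectors in $J^n$ for which the corresponding sum $N'$ satisfies
\begin{equation}\label{K}
\prob{N'\leq r}=a,\qquad \prob{N'>k}\geq\prob{N>k}\quad\text{for all } k>r.
\end{equation}
They form a non-empty compact set. Choose $(p_1,\dots,p_n)$ in this set with $\max_ip_i-\min_ip_i$ as small as possible and, subject to this, with the fewest coordinates equal to the maximum or the minimum. It suffices to show that all $p_i$ are equal, since their common value must then be $\rho(r,a)$.

Suppose that $p_1=\min_ip_i<\max_ip_i=p_2$. Let $N''$ be the sum of the last $n-2$ variables and put $\pi_k=\prob{N''=k}$. Note that $\pi_r>0$. We have
$$\prob{N'>k}=\prob{N''>k}+\left(1-(1-p_1)(1-p_2)\right)\pi_k+p_1p_2\,\pi_{k-1}.$$
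If both $p_1$ and $p_2$ are replaced by $s$, this probability changes by
$$\Delta_k(s)=\left((1-p_1)(1-p_2)-(1-s)^2\right)\pi_k+(s^2-p_1p_2)\,\pi_{k-1}.$$
Put $s_-=\sqrt{p_1p_2}$ and $s_+=1-\sqrt{(1-p_1)(1-p_2)}$. Then
$$p_1<s_-<(p_1+p_2)/2<s_+<p_2,$$
and $\Delta_r(s_-)\leq0\leq\Delta_r(s_+)$. So there is $s\in[s_-,s_+]$ with $\Delta_r(s)=0$. For this $s$ and all $k>r$, by \eqref{lc},
$$\pi_r\Delta_k(s)=\pi_r\Delta_k(s)-\pi_k\Delta_r(s)=(s^2-p_1p_2)(\pi_r\pi_{k-1}-\pi_{r-1}\pi_k)\geq0.$$
Hence $(s,s,p_3,\dots,p_n)$ also satisfies \eqref{K}. As $p_1<s<p_2$, this contradicts the choice of $(p_1,\dots,p_n)$. \qquad\endproof

{\em Proof of Theorem \ref{thm3}}. Apply Lemma \ref{reduction} with $g_1(y)=\Ind\{y\leq0\}$ and $g_2(y)=h(y_+)$. We may thus assume that $f$ is a non-decreasing $1$-Lipschitz function of Bernoulli variables $\xi_1,\dots,\xi_n$ with parameters in $(0,1)$. Choose $u\in(0,n)$ with $G_n(u)=a$. Repeated application of Lemma \ref{step} gives
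$$\prob{f\leq t}\geq G_n(u+t),\qquad t=0,1,2,\dots.$$
Write $u=r+w$, where $r\in\{0,\dots,n-1\}$ and $0<w\leq1$, and set
$$N=\Ind\{U>w\}+\xi_2+\dots+\xi_n.$$
This is a sum of $n$ independent Bernoulli variables. For an integer $t$, the events $\{U+\xi_2+\dots+\xi_n\leq u+t\}$ and $\{N\leq r+t\}$ coincide. In particular $\prob{N\leq r}=a$, and Lemma \ref{equal} yields
$$\prob{f\leq t}\geq\prob{N\leq r+t}\geq\prob{B_{n,\rho(r,a)}\leq r+t},\qquad t=0,1,2,\dots.$$
This says that $\lceil f_+\rceil$ is stochastically dominated by $(B_{n,\rho(r,a)}-r)_+$. Since $h$ is non-decreasing, the theorem follows. \qquad\endproof

{\em Proof of Theorem \ref{thm1}}. The function $g=\E f+x-f$ is $1$-Lipschitz, has mean $x$, and
$$a:=\prob{g\leq0}=\prob{f-\E f\geq x}.$$
We have $a<1$ because $x>0$, and we may assume that $a>0$. By Theorem \ref{thm3} with $h(y)=y$, there is an integer $0\leq r<n$ such that, with $\rho=\rho(r,a)\in(0,1)$,
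$$x=\E g\leq\E g_+\leq\E(B_{n,\rho}-r)_+<n-r.$$
Hence $r<n-x$ and $\theta(r,x)\leq\rho$. As $\prob{B_{n,p}\leq r}$ decreases in $p$,
$$a=\prob{B_{n,\rho}\leq r}\leq\prob{B_{n,\theta(r,x)}\leq r}.\qquad\endproof$$

{\em Proof of Theorem \ref{thm2}}. There is nothing to prove if $\prob{f\leq y}=1$. The right-hand side of \eqref{eq2} is non-decreasing in $a$, so we may assume that $\prob{f\leq y}=a$. Now apply Theorem \ref{thm3} to $f-y$ with $h(v)=\Ind\{v>t\}$. \qquad\endproof

For the corollary we need a known estimate of the binomial distribution function. Given $0<p<1$, put, for $0<v<1$,
$$H(v)=v\log\frac vp+(1-v)\log\frac{1-v}{1-p},\qquad \zeta(v)=\operatorname{sgn}(v-p)\sqrt{2H(v)}.$$

\begin{theorem}[Zubkov and Serov \cite{zs}]\label{ZS}
For $k=1,\dots,n-1$,
$$\prob{B_{n,p}\leq k-1}\leq\Phi\left(\sqrt n\,\zeta(k/n)\right)\leq\prob{B_{n,p}\leq k}.$$
\end{theorem}

{\em Proof of Corollary \ref{cor}}. Let $r$ attain the minimum in \eqref{eq2} and put $p=\rho(r,a)$. If $r+t\geq n$, that minimum is $1$. Otherwise $1\leq r+1\leq r+t\leq n-1$, and Theorem \ref{ZS} gives
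$$\Phi^{-1}(a)\leq\sqrt n\,\zeta\left(\frac{r+1}n\right),\qquad \prob{f\leq y+t}\geq\Phi\left(\sqrt n\,\zeta\left(\frac{r+t}n\right)\right).$$
It remains to check that $\zeta'\geq2$ away from $p$. Since $H''\geq4$, we have
$$0=H(p)\geq H(v)+H'(v)(p-v)+2(p-v)^2\geq H(v)-H'(v)^2/8,$$
and so $\zeta'(v)=|H'(v)|/\sqrt{2H(v)}\geq2$. \qquad\endproof

\section{Extension to unequal differences}\label{sec4}

When the constants in \eqref{bd} differ, the sums $c_1\xi_1+\dots+c_m\xi_m$ need not have the log-concavity used in Lemma \ref{step}. We can still run the induction if after each step we pass to a normal law with a slightly larger variance. Two-point inductions with a Gaussian profile originate in the work of Bobkov \cite{bobkov}.

The passage to a normal law relies on the one-dimensional case of the isoperimetric comparison theorem of Bakry and Ledoux \cite{bakry}, whose short proof we include. Let $Z$ be standard normal and put
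$$\Psi(z)=\E(Z-z)_+=\varphi(z)-z\Phi(-z).$$
This is a decreasing bijection from $\R$ onto $(0,\infty)$.

\begin{lemma}\label{BL}
Let $M$ be a distribution function whose density is smooth and positive and satisfies $(\log M')''\leq-\kappa^2$ for some $\kappa>0$. Then $(\Phi^{-1}\circ M)'\geq\kappa$.
\end{lemma}

{\em Proof}. Fix $w_0\in\R$ and put $a=M(w_0)$. Define $z$ and $\lambda$ by $(\log M')'(w_0)=-\kappa z$ and $M'(w_0)=\lambda\kappa\varphi(z)$. By Taylor's formula,
$$M'(w)\leq\lambda\kappa\,\varphi(z+\kappa(w-w_0)),\qquad w\in\R.$$
Integrating on both sides of $w_0$, we get $a\leq\lambda\Phi(z)$ and $1-a\leq\lambda\Phi(-z)$. The function $I=\varphi\circ\Phi^{-1}$ is concave and has slope $-z$ at $\Phi(z)$. Hence
\begin{align*}
I(a)&\leq\varphi(z)-z(a-\Phi(z))=a\Psi(z)+(1-a)\Psi(-z)\\
&\leq\lambda\left(\Phi(z)\Psi(z)+\Phi(-z)\Psi(-z)\right)=\lambda\varphi(z).
\end{align*}
Therefore $(\Phi^{-1}\circ M)'(w_0)=M'(w_0)/I(a)\geq\kappa$. \qquad\endproof

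Set $c=\max_ic_i$, which we assume to be positive, and
$$\tau^2=\sigma^2+\frac{c^2}4\left(3+\log\left(1+\frac{4\sigma^2}{c^2}\right)\right).$$

\begin{theorem}\label{thm4}
Let $f$ satisfy \eqref{bd}. If $\prob{f\leq y}\geq\Phi(z)$ for some $y,z\in\R$, then
\begin{equation}\label{eq4}
\prob{f\leq y+t}\geq\Phi\left(z+\frac{t-c}\tau\right),\qquad t\geq0.
\end{equation}
Moreover,
\begin{equation}\label{eq5}
\prob{f-\E f\geq x}\leq\Phi\left(\Psi^{-1}\left(\frac{x-c}\tau\right)\right),\qquad x>c.
\end{equation}
\end{theorem}

{\em Proof}. Put $d_m=c_m^2/4$, $d=c^2/4$ and $D_m=d_1+\dots+d_m$. Define positive numbers $\tau_m$ by $\tau_0^2=3d$ and
$$\tau_m^2=\frac{\tau_{m-1}^4}{\tau_{m-1}^2-d_m}=\tau_{m-1}^2+d_m+\frac{d_m^2}{\tau_{m-1}^2-d_m}.$$
Inductively $\tau_{m-1}^2\geq3d+D_{m-1}$, so that $\tau_{m-1}^2-d_m\geq d+D_m$. Consequently
$$\tau_n^2\leq3d+D_n+d\sum_{m=1}^n\frac{d_m}{d+D_m}\leq3d+D_n+d\log\left(1+\frac{D_n}d\right)=\tau^2.$$
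Inequality \eqref{eq4} is trivial for $t\leq c$, so it is enough to prove it with $\tau_n$ in place of $\tau$. By Lemma \ref{reduction}, applied to the indicators of $(-\infty,y]$ and $(y+t,\infty)$, we may assume that $f$ is a non-decreasing function of Bernoulli variables $\xi_1,\dots,\xi_n$.

Keeping $c$ fixed, we show by induction on $m$ that \eqref{eq4} holds with $\tau_m$ for all $y$, $z$, $t$ and all non-decreasing functions $f$ of $\xi_1,\dots,\xi_m$ satisfying \eqref{bd}. For $m=0$ the function is constant, and the assumption forces $f\leq y$.

Let $m\geq1$ and $t>c$. Write $p=\prob{\xi_m=1}$ and $q=1-p$. Let $f_0\leq f_1$ be the two sections of $f$ in the last coordinate, and put
$$a_j=\prob{f_j\leq y},\qquad b_j=\prob{f_j\leq y+t}.$$
Then $a_1\leq a_0$, $a_0>0$ and
\begin{equation}\label{shift}
b_1\geq\prob{f_0\leq y+t-c_m},\qquad t-c_m\geq0.
\end{equation}
If $a_0=1$, then $b_0=b_1=1$ and we are done. Otherwise set
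$$s=\frac{t-c}{\tau_{m-1}},\qquad\delta=\frac{c_m}{\tau_{m-1}},\qquad z_0=\Phi^{-1}(a_0),\qquad z_1=\max\left\{\Phi^{-1}(a_1),\,z_0-\delta\right\},$$
where $\Phi^{-1}(0)=-\infty$. The induction hypothesis for $f_0$ gives $b_0\geq\Phi(z_0+s)$ and, together with \eqref{shift}, $b_1\geq\Phi(z_0-\delta+s)$. If $a_1>0$, the hypothesis for $f_1$ gives $b_1\geq\Phi(\Phi^{-1}(a_1)+s)$. In all cases $b_1\geq\Phi(z_1+s)$. Thus the distribution function
$$M(w)=q\Phi(z_0+w)+p\Phi(z_1+w)$$
satisfies
$$M(0)\geq qa_0+pa_1\geq\Phi(z),\qquad \prob{f\leq y+t}=qb_0+pb_1\geq M(s).$$
Now
$$M'(w)=\varphi(w)\left(qe^{-z_0w-z_0^2/2}+pe^{-z_1w-z_1^2/2}\right).$$
The second derivative of the logarithm of the bracket is the variance of a distribution on $\{z_0,z_1\}$, which is at most $\delta^2/4$. Hence Lemma \ref{BL} applies with
$$\kappa=\sqrt{1-\delta^2/4}=\tau_{m-1}/\tau_m.$$
It gives $M(s)\geq\Phi(z+\kappa s)=\Phi(z+(t-c)/\tau_m)$. This completes the induction and proves \eqref{eq4}.

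To prove \eqref{eq5}, put $g=\E f+x-f$. We may assume that $\prob{g\leq0}=\Phi(z)$ with $z$ finite. Applying \eqref{eq4} to $g$, we obtain
$$x\leq\E g_+=\int_0^\infty\prob{g>t}\,dt\leq c+\int_c^\infty\Phi\left(-z-\frac{t-c}\tau\right)dt=c+\tau\Psi(z).$$
Since $\Psi$ is decreasing, $z\leq\Psi^{-1}((x-c)/\tau)$. \qquad\endproof

Both bounds are asymptotically exact. Suppose that $c/\sigma\to0$, so that $\tau/\sigma\to1$. Let $S=(c_1\varepsilon_1+\dots+c_n\varepsilon_n)/2$ with independent uniform signs $\varepsilon_i$. By the Central Limit Theorem, $f=S$ attains \eqref{eq4} in the limit. If $x/\sigma\to w>0$, the right-hand side of \eqref{eq5} tends to $\Phi(\Psi^{-1}(w))$. For any $z<\Psi^{-1}(w)$, the function $f=-(S-\sigma z)_+$ has $-\E f/\sigma\to\Psi(z)>w$. So eventually $f-\E f\geq x$ on the event $\{S\leq\sigma z\}$, whose probability tends to $\Phi(z)$.

Finally, the identity $\Psi(z)=-z+\Psi(-z)$ shows that $\Phi(\Psi^{-1}(w))/\Phi(-w)\to1$ as $w\to\infty$. Hence, if first $c/\sigma\to0$ and then $x/\sigma\to\infty$, the constant $C$ in \eqref{ben} can be replaced by $1+o(1)$.

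\end{document}
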